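\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bv}{\mathbf v}
\newcommand{\bt}{\mathbf t}

\title{The Permanent-on-Top Conjecture in Order Four,\\
with Permanental Dominance in Higher Orders}
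\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soules's permanent-on-top conjecture was known to be true through order three
and false from order five on. This paper proves the remaining case: the
permanent of every $4\times4$ Hermitian positive-semidefinite matrix is the
largest eigenvalue of its Schur power matrix. Two further theorems have no
restriction on the order. First, the same conclusion holds for every
positive-definite matrix of condition number at most two, so Lieb's
permanental-dominance conjecture holds on these matrices for all subgroups and
all characters. Second, Lieb's conjecture holds, for all positive-semidefinite
matrices, on every subgroup of every iterated wreath power of $\Sn_4$. The main
device is a reflection of the matrix in its diagonal, which converts Schur's
determinantal lower bound into a permanental upper bound. No step requires a
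computer.
\end{abstract}

\noindent\textbf{Key words.} permanent, Schur power matrix, generalized matrix
function, positive-semidefinite matrix, wreath product

\smallskip
\noindent\textbf{AMS subject classifications.} 15A15, 15A45, 15B57, 20C30

\section{Introduction and main theorem}\label{sec:intro}

The permanent-on-top conjecture of Soules \cite{soules1966} asserts that the
permanent of a positive-semidefinite matrix is the largest eigenvalue of its
Schur power matrix. Bapat and Sunder proved it through order three
\cite{bapatsunder1986}, and Shchesnovich disproved it in order five
\cite{shchesnovich2016}; see \cite{tran2022} for a smaller integer example.
Order four has remained open \cite{wanless2022}. The main result below proves
the conjecture in that order, and so determines exactly the orders in which it
is true.

The interest of the conjecture lies in its consequences. Schur showed that the
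determinant is the least eigenvalue of the Schur power matrix
\cite{schur1918,bapatsunder1986}. Every normalized generalized matrix function
is an average of eigenvalues of that matrix. Thus Soules's statement implies
the permanental-dominance conjecture of Lieb \cite{lieb1966}: for
$H\leq\Sn_n$ and a character $\chi$ of $H$,
\begin{equation}\label{eq:lieb}
 \frac1{\chi(1)}\sum_{\sigma\in H}\chi(\sigma)\prod_{i=1}^n a_{i,\sigma(i)}
 \leq\per A\qquad(A\succeq0).
\end{equation}
It also implies the Bapat--Sunder inequality
$\per(A\circ B)\leq\per A\prod_i b_{ii}$ for $B\succeq0$, which fails in order
seven \cite{drury2016}. Wanless \cite{wanless2022} surveys these implications.

There has been much recent work on~\eqref{eq:lieb}. For $H=\Sn_n$, Li
\cite{li2026} extended Pate's results \cite{pate1999} from order thirteen to
order fifteen. Zhang \cite{zhang2026} proved Chollet's conjecture, which
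concerns the diagonal copy of $\Sn_n$ in $\Sn_{2n}$. Tubbenhauer
\cite{tubbenhauer2026} proved Marcus's block-permanent inequality, which is
the trivial character of $\Sn_k\wr\Sn_m$, for $m\leq4$ and in further ranges.
The work closest to ours is that of Zeng \cite{zeng2026}, who
proved~\eqref{eq:lieb} for all subgroups of $\Sn_4$ by treating thirty-seven
characters, two of them with large polynomial certificates. That theorem
bounds finitely many averages of eigenvalues and does not bound the largest
eigenvalue.

For an $n\times n$ matrix $A=(a_{ij})$ and $H\leq\Sn_n$, write
\[
 m_A(\sigma)=\prod_{i=1}^n a_{i,\sigma(i)},\qquad
 \Pi_H(A)=\sum_{\sigma\in H}m_A(\sigma)\,\sigma\in\CC[H],\qquad
 \Pi(A)=\Pi_{\Sn_n}(A).
\]
If $A$ is Hermitian, so is $\Pi_H(A)$. An inequality between Hermitian
elements of $\CC[H]$ means the corresponding operator inequality in every
unitary representation. The Schur power matrix
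$\bigl(\prod_i a_{\sigma(i),\tau(i)}\bigr)_{\sigma,\tau}$ is, up to
transposition, the matrix of $\Pi(A)$ in the regular representation, and
$\per A$ is one of its eigenvalues. Soules's conjecture therefore reads
$\Pi(A)\preceq\per A$.

\begin{theorem}[Permanent on top in order four]\label{thm:main}
Every $A\in M_4(\CC)$ with $A\succeq0$ satisfies $\Pi(A)\preceq\per A$.
Consequently, the permanent-on-top conjecture holds in order $n$ if and only
if $n\leq4$.
\end{theorem}

The method also gives two results in arbitrary order.

\begin{theorem}[Well-conditioned matrices]\label{thm:conditioned}
Let $n\geq1$ and suppose that $D\preceq A\preceq2D$ for some positive diagonal
matrix $D$. Then $\Pi(A)\preceq\per A$. In particular,~\eqref{eq:lieb} holds
for every $H\leq\Sn_n$ and every character $\chi$ whenever $A$ is positive
definite with condition number at most two.
\end{theorem}

Call $H\leq\Sn_n$ \emph{dominated} if $\Pi_H(A)\preceq\per A$ for all
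$A\succeq0$. Every subgroup of a dominated group satisfies~\eqref{eq:lieb} for
all of its characters (Lemma~\ref{lem:closure}).

\begin{theorem}[Wreath products]\label{thm:wreath}
If $K\leq\Sn_k$ is dominated and $2^{m-1}\leq1+(m-1)k$, then
$K\wr\Sn_m\leq\Sn_{km}$ is dominated. In particular, every iterated wreath
power $\Sn_4\wr\cdots\wr\Sn_4$ is dominated.
\end{theorem}

The last groups are solvable subgroups of largest possible order in
$\Sn_{4^r}$ \cite{dixon1967}. Lieb's conjecture for arbitrary $H$ and $A$ is
not decided here.

The proof of Theorem~\ref{thm:main} has three parts. The first is the
reflection $A\mapsto2I-A$ of a correlation matrix. It changes the sign of each
nontrivial cycle in the determinant expansion, and Schur's theorem then proves
Theorem~\ref{thm:main} whenever $\norm A\leq2$. The second part is a change of
metric that brings any matrix into this region. It handles three of the five
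irreducible representations. The third part treats the standard
representation, for which the gap is bounded below by five squares minus a
constant. Two linear relations prevent these squares from being small
together.

Section~\ref{sec:reductions} gives the tensor formulation and lists the cases.
Section~\ref{sec:general} contains the reflection argument and the proof of
Theorem~\ref{thm:conditioned}. Section~\ref{sec:standard} reduces the standard
representation to a scalar inequality, which is proved in
Section~\ref{sec:scalar}. Section~\ref{sec:wreath} proves
Theorem~\ref{thm:wreath}. Appendix~\ref{app:expansions} records one polynomial
expansion.

\section{Reductions and the list of cases}\label{sec:reductions}

\subsection{Tensor formulation}

Inner products are conjugate-linear in the first variable. Let $A$ be the Gram
matrix of $v_1,\dots,v_n\in V$ and put $\bv=v_1\otimes\cdots\otimes v_n$. Let
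$U_\sigma$ move the factor in position $i$ to position $\sigma(i)$, so that
$\ip{\bv}{U_\sigma\bv}=m_{\bar A}(\sigma)$. For a unitary representation
$\rho$ of $H$, the operator
\[
 P_H=\frac1{|H|}\sum_{\sigma\in H}U_\sigma\otimes\rho(\sigma)
\]
is an orthogonal projection, and
$|H|\,\norm{P_H(\bv\otimes\xi)}^2=\ip{\xi}{\rho(\Pi_H(\bar A))\xi}$. Since
$\bar A$ is positive semidefinite with the same permanent as $A$, we see that
$\Pi_H(A)\succeq0$, and that $H$ is dominated if and only if
\begin{equation}\label{eq:tensor}
 |H|\,\norm{P_H(\bv\otimes\xi)}^2\leq\norm\xi^2\per A
 \qquad\text{for all }\bv,\rho,\xi.
\end{equation}
Multiplying the $v_i$ by nonzero scalars multiplies every $m_A(\sigma)$ by one
positive number. We may therefore rescale the vectors freely. By continuity,
we may also restrict $A$ to any dense subset of the cone.

When $A\succ0$, let $\bt$ be the unit vector proportional to
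$\sum_\sigma U_\sigma\bv$. For every operator $N$ on $V$,
\begin{equation}\label{eq:metric}
 \per\bigl(\ip{v_i}{Nv_j}\bigr)=\ip{\bt}{N^{\otimes n}\bt}\,\per A .
\end{equation}
We write $X^{[n]}$ for the sum of the $n$ operators that apply $X$ to one
tensor factor.

\subsection{Subgroups and direct products}

The next lemma consists of the first two terms of Lieb's block expansion
\cite{lieb1966}.

\begin{lemma}[Block inequality]\label{lem:block}
Let $A\succ0$ have diagonal blocks $A',A''$ of orders $n',k$, with unit
symmetric tensors $\bt',\bt''$. Define $\Gamma\succeq0$ by
$\tr(X\Gamma)=\ip{\bt''}{X^{[k]}\bt''}$ for all $X$. Then
\[
 \per A\geq\bigl(1+\ip{\bt'}{\Gamma^{[n']}\bt'}\bigr)\per A'\per A''.
\]
\end{lemma}

\begin{proof}
Split $\per A=\sum_\sigma\ip{\bv}{U_\sigma\bv}$ according to the double cosets
of $\Sn_{n'}\times\Sn_k$. The double coset exchanging $l$ indices has
$\binom{n'}l\binom kl n'!\,k!$ elements. It contributes
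\[
 \binom{n'}l\binom kl\tr(\varrho'_l\varrho''_l)\,\per A'\per A''\geq0,
\]
where $\varrho'_l,\varrho''_l\succeq0$ are the partial traces of
$\bt'\bt'^*$ and $\bt''\bt''^*$ onto $l$ factors. Keep $l=0,1$ and note that
$\Gamma=k\varrho''_1$.
\end{proof}

\begin{lemma}[Closure]\label{lem:closure}
Subgroups of dominated groups, and direct products of dominated groups acting
on disjoint sets, are dominated. If $\Pi_H(A)\preceq\per A$ for a given
$A\succeq0$, then~\eqref{eq:lieb} holds at $A$ for every character of every
subgroup of $H$.
\end{lemma}

\begin{proof}
If $H'\leq H$, the regular matrix of $\Pi_{H'}(A)$ is a principal submatrix of
that of $\Pi_H(A)$. The left side of~\eqref{eq:lieb} is the normalized trace
of $\Pi_H(A)$ in a representation with character $\chi$. Finally,
$\Pi_{H'\times H''}(A)=\Pi_{H'}(A')\Pi_{H''}(A'')$ is a product of commuting
positive elements, and Lemma~\ref{lem:block} applies.
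\end{proof}

It suffices to prove Theorem~\ref{thm:main} in each irreducible representation
of $\Sn_4$. Table~\ref{tab:cases} shows where this is done.

\begin{table}[ht]
\centering
\caption{The irreducible representations of $\Sn_4$.}\label{tab:cases}
\smallskip
\begin{tabular}{lll}
\toprule
partitions & degrees & resolution\\
\midrule
$[22]$, $[211]$, $[1^4]$ & $2,3,1$ & reflection and change of metric
 (Proposition~\ref{prop:three})\\
$[4]$, $[31]$ & $1,3$ & five-square inequality (Theorem~\ref{thm:standard})\\
\bottomrule
\end{tabular}
\end{table}

\section{General inequalities and the three two-column cases}\label{sec:general}

\subsection{Reflection in arbitrary order}

Put $\Pi^-(Y)=\sum_\sigma\sgn(\sigma)m_Y(\sigma)\sigma$. Schur's theorem
\cite{schur1918,bapatsunder1986} states that $\Pi(Y)\succeq\det Y$ for
$Y\succeq0$. Twisting representations by the sign character gives
\begin{equation}\label{eq:schur}
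 \Pi^-(Y)\succeq\det Y\qquad(Y\succeq0).
\end{equation}
Suppose that the off-diagonal entries of $Y$ are the negatives of those of
$A$. A cycle of length $l\geq2$ then acquires the sign
$(-1)^{l-1}(-1)^l=-1$ in $\Pi^-(Y)$, whatever its length. This is the
cancellation behind MacMahon's master theorem, used here in the group algebra.

\begin{proof}[Proof of Theorem~\ref{thm:conditioned}]
Put $B=A-D\succeq0$ and $Y=2D-A\succeq0$. For a principal submatrix $B[S]$,
regard $\Pi(B[S])$ as an element of $\CC[\Sn_n]$ supported on the permutations
of $S$. We claim that
\begin{equation}\label{eq:convolution}
 \per A-\Pi(A)=\sum_{R,S,T}\per B[R]\;\Pi(B[S])\,
 \bigl(\Pi^-(Y[T])-\det Y[T]\bigr),
\end{equation}
where $(R,S,T)$ runs over all ordered partitions of $\{1,\dots,n\}$ into three
possibly empty sets.

Expand the sum involving $\Pi^-(Y[T])$. Its terms are indexed by a permutation
together with an assignment of each cycle to $R$, $S$ or $T$. Sum over the
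assignments. A fixed point $i$ gives the factor $2b_{ii}+y_{ii}=a_{ii}$. A
cycle $\gamma$ of length at least two, whose product of entries of $A$ is $w$,
gives $w+w\gamma-w\gamma=w$. This sum is therefore $\per A$. In the sum
involving $\det Y[T]$, the same cycle gives $w+w\gamma-w=w\gamma$, so that sum
is $\Pi(A)$. This proves~\eqref{eq:convolution}.

By~\eqref{eq:schur}, each summand in~\eqref{eq:convolution} is a product of
commuting positive elements. The last assertion follows from
Lemma~\ref{lem:closure} with $D=\lambda_{\min}(A)I$.
\end{proof}

\subsection{Correlation matrices of norm at most two}

In order four the lower bound on $A$ can be dropped. Let $V_4$ consist of the
identity and the three double transpositions. For a Hermitian $4\times4$
matrix $X$, put $X^\sharp=2\diag(X)-X$. Every permutation outside $V_4$ has
exactly one nontrivial cycle, so
\begin{equation}\label{eq:reflection}
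 \Pi(X)+\Pi^-(X^\sharp)=2\sum_{\sigma\in V_4}m_X(\sigma)\sigma,\qquad
 \per X+\det X^\sharp=2\sum_{\sigma\in V_4}m_X(\sigma).
\end{equation}

\begin{lemma}[Norm at most two]\label{lem:normtwo}
If $A$ is a $4\times4$ correlation matrix and $A\preceq2I$, then
$\Pi(A)\preceq\per A$.
\end{lemma}

\begin{proof}
Here $A^\sharp=2I-A\succeq0$, and~\eqref{eq:reflection} gives
\[
 \per A-\Pi(A)=\bigl(\Pi^-(A^\sharp)-\det A^\sharp\bigr)
 +2\sum_{\sigma\in V_4}m_A(\sigma)(1-\sigma).
\]
The first term is positive by~\eqref{eq:schur}. For $\sigma\in V_4$ we have
$m_A(\sigma)\geq0$ and $1-\sigma\succeq0$.
\end{proof}

James's matrix, which gives equality in~\eqref{eq:lieb} for a non-real
character of the alternating group \cite{james1992}, has norm exactly two once
it is scaled to have unit diagonal. The next lemma concerns this boundary.

\begin{lemma}[Boundary derivative]\label{lem:boundary}
Let $u_1,\dots,u_4$ be independent unit vectors with unit symmetric tensor
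$\bt$. If $e$ is a unit vector with $\bigl(\sum_i u_iu_i^*\bigr)e=2e$, then
$\ip{\bt}{(ee^*)^{[4]}\bt}\geq2$.
\end{lemma}

\begin{proof}
Let $A$ be the Gram matrix. Put $a_i=\ip{u_i}{e}$, $p_i=|a_i|^2$ and
$c_{ij}=|a_{ij}|^2$. Then $Aa=2a$ and $\sum p_i=2$. Let a dot denote the
derivative along $A+s\,aa^*$ at $s=0$, and put $P=\per A$.
By~\eqref{eq:metric}, the assertion is $\dot P\geq2P$. Throughout,
$\{i,j,k,l\}=\{1,2,3,4\}$.

The matrix $W=A-aa^*$ is positive semidefinite, has trace two, and annihilates
$a$. Let $t_1,t_2,t_3$ be its eigenvalues on $a^\perp$, and let
$\delta_{ij}\geq0$ be its $2\times2$ principal minors. Then
$\adj(2I-A)=\frac\pi2aa^*$, where
\[
 \pi=\prod_{\nu=1}^3(2-t_\nu)=2(t_1t_2+t_1t_3+t_2t_3)-t_1t_2t_3
 \geq t_1t_2+t_1t_3+t_2t_3=\sum_{i<j}\delta_{ij}.
\]
The derivative of $(A+s\,aa^*)^\sharp$ is $2\diag(p_i)-aa^*$. Hence the
derivative of its determinant is $\pi(\sum p_i^2-2)=-\pi\Sigma$, where
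$\Sigma=\sum p_i(1-p_i)$. Put
$\mathcal D=c_{12}c_{34}+c_{13}c_{24}+c_{14}c_{23}$. The second identity
in~\eqref{eq:reflection} gives $P=2+2\mathcal D$ and
$\dot P=\pi\Sigma+4+2\dot{\mathcal D}$. Thus
\begin{equation}\label{eq:dotP}
 \dot P-2P=\pi\Sigma+2(\dot{\mathcal D}-2\mathcal D).
\end{equation}

Put $\epsilon_{ij}=p_i+p_j-1=-\epsilon_{kl}$. Since
$\dot c_{ij}=2\Rea(\bar a_ia_{ij}a_j)$, expanding the minor gives
\[
 \dot c_{ij}=c_{ij}+\delta_{ij}+\epsilon_{ij}.
\]
The equation $Aa=2a$ gives $\sum_{j\neq i}\dot c_{ij}=2p_i$, and hence
$\dot c_{ij}-\dot c_{kl}=2\epsilon_{ij}$. It follows that
$c_{kl}-c_{ij}=\delta_{ij}-\delta_{kl}$, and so
\[
 c_{kl}\dot c_{ij}+c_{ij}\dot c_{kl}-2c_{ij}c_{kl}
 =\delta_{ij}(c_{kl}+\epsilon_{ij})+\delta_{kl}(c_{ij}+\epsilon_{kl}).
\]
Substitution in~\eqref{eq:dotP} yields
\[
 \dot P-2P\geq\sum_{i<j}\delta_{ij}\,(\Sigma+2c_{kl}+2\epsilon_{ij}).
\]

Each bracket is nonnegative. This is clear if $\epsilon_{ij}\geq0$. Suppose
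that $\epsilon_{ij}=-\epsilon<0$. Then
$p_i+p_j=(1-p_k)+(1-p_l)=1-\epsilon$, so subadditivity of $p(1-p)$ gives
$\Sigma\geq2\epsilon(1-\epsilon)$. Moreover,
\[
 1+\epsilon=p_k+p_l\leq\norm{u_ku_k^*+u_lu_l^*}=1+|a_{kl}|,
\]
so $c_{kl}\geq\epsilon^2$.
\end{proof}

\subsection{Change of metric}

The following argument is a constrained version of the scaling method of Kempf
and Ness \cite{kempfness1979} and of Forster's isotropic position
\cite{forster2002}.

\begin{proposition}[The two-column representations]\label{prop:three}
For $H=\Sn_4$, inequality~\eqref{eq:tensor} holds when $\rho$ is $[22]$,
$[211]$ or $[1^4]$.
\end{proposition}

\begin{proof}
We may assume that $v_1,\dots,v_4$ is a basis of $V$. Consider
\[
 F(M)=\sum_i\log\ip{v_i}{Mv_i}-2\log\det M\qquad(0\prec M\preceq I).
\]
Hadamard's inequality gives $F(M)\geq\log\det A-\log\det M$, so $F$ has a
minimizer $M$. The gradient there is
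\[
 G=\sum_i\frac{v_iv_i^*}{\ip{v_i}{Mv_i}}-2M^{-1},
\]
and $M$ minimizes $\tr(GM')$ over $0\preceq M'\preceq I$. Write $G=G_+-G_-$
for its positive and negative parts. Minimality means that
$\tr(G_+M)=\tr(G_-(I-M))=0$. Hence $G\preceq0$ and $G(I-M)=0$.

Let $u_i$ be the unit vector in the direction of $M^{1/2}v_i$. Then
\[
 \sum_iu_iu_i^*=2I+M^{1/2}GM^{1/2}=2I+G\preceq2I,
\]
and this operator equals $2$ on the range of $I-M$. Let $B$, $\mathbf u$ and
$\bt$ be the Gram matrix, the tensor product and the unit symmetric tensor of
the $u_i$. Then $B\preceq2I$. Put $N=M^{-1}\succeq I$. After rescaling, we may
assume that $v_i=N^{1/2}u_i$.

Write $\log N=\sum_jh_je_je_j^*$ with $e_j$ orthonormal and $h_j\geq0$.
Lemma~\ref{lem:boundary} applies to each $e_j$ with $h_j>0$.
By~\eqref{eq:metric} and Jensen's inequality,
\begin{equation}\label{eq:pergrowth}
 \frac{\per A}{\per B}=\ip{\bt}{N^{\otimes4}\bt}
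 \geq\exp\ip{\bt}{(\log N)^{[4]}\bt}\geq(\det N)^2.
\end{equation}

None of the three representations has a nonzero vector fixed by a point
stabilizer $\Sn_3$. Hence $P_H(\mathbf e\otimes\xi)=0$ for every basis tensor
$\mathbf e=e_{j_1}\otimes\cdots\otimes e_{j_4}$ with three equal indices. Thus
$P_H(\mathbf u\otimes\xi)$ involves only basis tensors in which each index
occurs at most twice. On these, $N^{\otimes4}\preceq(\det N)^2$. Since $P_H$
commutes with $(N^{1/2})^{\otimes4}$,
\[
 24\norm{P_H(\bv\otimes\xi)}^2
 \leq24(\det N)^2\norm{P_H(\mathbf u\otimes\xi)}^2
 \leq(\det N)^2\norm\xi^2\per B.
\]
The last step is Lemma~\ref{lem:normtwo} applied to $\bar B$. Now
use~\eqref{eq:pergrowth}.
\end{proof}

\section{The standard representation: reduction to five squares}
\label{sec:standard}

\subsection{The gap and deletion of an index}

For $x\in\CC^n$, define
\[
 \varepsilon_x(\sigma)=\sum_i\bar x_i(x_i-x_{\sigma(i)}),\qquad
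 L_A(x)=\sum_{\sigma\in\Sn_n}m_A(\sigma)\,\varepsilon_x(\sigma).
\]
In the permutation representation $\rho$, we have
$L_A(x)=\norm x^2\per A-\ip{\bar x}{\rho(\Pi(A))\bar x}$. For $n=4$ this
representation is $[4]\oplus[31]$, so the remaining task is the following.

\begin{theorem}[The standard representation]\label{thm:standard}
If $A\in M_4(\CC)$ and $A\succeq0$, then $L_A(x)\geq0$ for all $x\in\CC^4$.
\end{theorem}

We use the symmetric algebra of $V$ with the inner product
$\ip{u_1\cdots u_r}{w_1\cdots w_r}=\per(\ip{u_i}{w_j})$. Monomials in an
orthonormal basis are orthogonal, and $\norm{e^2}^2=2$ for a unit vector $e$.

\begin{lemma}[Deletion identity]\label{lem:deletion}
Let $B$ be the leading principal submatrix of $A$ of order $n-1$. Put
$a=(a_{jn})_{j<n}$ and $x'=(x_j)_{j<n}$. Then
\[
 L_A(x)=a_{nn}L_B(x')+\frac{d}{ds}\Big|_{s=0}L_{B+s\,aa^*}(x')
 +\Big\lVert\sum_{k<n}(x_k-x_n)\,a_{nk}\prod_{i\neq k,n}v_i\Big\rVert^2 .
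\]
\end{lemma}

\begin{proof}
The permutations fixing $n$ give the first term. Otherwise let $\sigma(j)=n$
and $\sigma(n)=k$, and let $\sigma'\in\Sn_{n-1}$ be obtained by deleting $n$
from its cycle. Then
\[
 m_A(\sigma)=a_{jn}a_{nk}\prod_{i\neq j,n}a_{i,\sigma'(i)},\qquad
 \varepsilon_x(\sigma)=\varepsilon_{x'}(\sigma')
 +\overline{(x_j-x_n)}\,(x_k-x_n).
\]
Summing over $\sigma'$ and $j$, the two parts of $\varepsilon_x(\sigma)$ give
the last two terms.
\end{proof}

\subsection{Normalization by a closest pair}

Adding a constant to all $x_i$ does not change $L_A(x)$, and multiplying $x$
by a nonzero complex number multiplies it by a positive number. Relabel $A$
and $x$ simultaneously so that $x_1,x_2$ is a closest pair among the four
points. By continuity we may assume that $x_1+x_2\neq x_3+x_4$. We may then
arrange that
\[
 x_1+x_2+x_3=0,\qquad x_1+x_2-x_3-x_4=1.
\]
With $y=x_1-x_2$ and $z=x_3-x_4$, this means
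\begin{equation}\label{eq:x}
 x_1=\frac{1-z}6+\frac y2,\quad x_2=\frac{1-z}6-\frac y2,\quad
 x_3=-\frac{1-z}3,\quad x_4=-\frac{1+2z}3 .
\end{equation}
Interchanging the indices $3$ and $4$ if necessary, and translating again, we
may assume that
\[
 b:=2\Rea z\geq0.
\]

\begin{lemma}[Closest-pair bounds]\label{lem:closest}
We have $|y|\leq|z|$, $\;|y|\leq|1-z|$, and $6|y|^2\leq1+2|z|^2$.
\end{lemma}

\begin{proof}
The first bound is immediate. The second follows from
\[
 \tfrac12(|1-z|^2+|y|^2)=|x_1-x_3|^2+|x_2-x_3|^2\geq2|y|^2.
\]
The third is the known second-moment bound for four points in the plane
(compare \cite{grahamsloane1990}), which we prove. Choose real $\lambda_i$
with $\sum\lambda_i=0$, $\sum\lambda_ix_i=0$ and $\sum\lambda_i^2=1$. Put
$g_{ij}=|x_i-x_j|^2-|y|^2\geq0$. Since
$\sum_{i<j}\lambda_i\lambda_j|x_i-x_j|^2=0$ and
$\sum_{i<j}\lambda_i\lambda_j=-\frac12$, we get
$\sum_{i<j}\lambda_i\lambda_jg_{ij}=\frac12|y|^2$. Also
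\[
 \lambda_i\lambda_j\leq\tfrac14(\lambda_i+\lambda_j)^2
 =\tfrac1{16}(\lambda_i+\lambda_j-\lambda_k-\lambda_l)^2\leq\tfrac14 .
\]
Hence $\sum_{i<j}g_{ij}\geq2|y|^2$, and
$1+2|y|^2+2|z|^2=\sum_{i<j}|x_i-x_j|^2\geq8|y|^2$.
\end{proof}

\subsection{Normalization of the Gram vectors}

Assume that $A\succ0$ and that $A$ has no zero entry. As in \cite{zeng2026},
rescale so that
\[
 v_4=e,\qquad v_j=e+w_j\quad(j\leq3),\qquad\norm e=1,\quad w_j\perp e.
\]
Write $w_3=\mu f$ with $\norm f=1$ and $\mu>0$. Put $\mu_j=\ip{f}{w_j}$ for
$j=1,2$, and
\[
 r=\mu^2,\qquad s=\mu_1+\mu_2,\qquad p=\mu_1\mu_2,\qquad
 u=\tfrac12y(\mu_1-\mu_2).
\]
Define
\begin{equation}\label{eq:X}
\begin{aligned}
 X_1&=4+2\mu s+rp,\\
 X_2&=(1-z)\bigl(2\mu+(\tfrac r2-1)s-\mu p\bigr)+(2+r)u,\\
 X_3&=\mu\bigl(\tfrac12(1+z)s-u\bigr)+zp,\\
 X_4&=u-\tfrac12zs-\tfrac12\mu,\\
 X_5&=s+\mu .
\end{aligned}
\end{equation}

\begin{lemma}[Five-square bound]\label{lem:five}
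With $\kappa=\max(0,1-b)$,
\[
 L_A(x)\geq Q-4(1-2b),\qquad
 Q:=\frac{\kappa|X_1|^2+2|X_2|^2}{2+r}+2|X_3|^2+4|X_4|^2+b|X_5|^2 .
\]
\end{lemma}

\begin{proof}
Let $W$ be the Gram matrix of $w_1,w_2,w_3$ and $J$ the all-ones matrix. In
this proof $\{j,k,l\}=\{1,2,3\}$ in sums over $j$. Put
\[
 \nu=\sum_{j\leq3}|x_j|^2,\qquad w_+=\sum_jw_j,\qquad w_x=\sum_jx_jw_j,\qquad
 \beta=\sum_j(x_j-x_4)w_kw_l,
\]
and write $\phi(t)=L_{W+tJ}(x')=\phi_0+\phi_1t+\phi_2t^2+\phi_3t^3$.

Because $x_1+x_2+x_3=0$, the two permutations in $\Sn_3$ sending $i$ to $i'$
have $\varepsilon_{x'}$-values with sum $2\nu-3\bar x_ix_{i'}$. Hence
\[
 \phi_2=2\nu\norm{w_+}^2-3\norm{w_x}^2,\qquad\phi_3=6\nu.
\]
In Lemma~\ref{lem:deletion}, the first two terms add up to
$\phi(1)+\phi'(1)=\phi(2)-\phi_2-4\phi_3$. The third is the squared norm of
\[
 \sum_j(x_j-x_4)(e+w_k)(e+w_l)=-3x_4e^2-e\,(w_x+2x_4w_+)+\beta,
\]
namely $18|x_4|^2+\norm{w_x+2x_4w_+}^2+\norm\beta^2$. With
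$\gamma=3|x_4|^2-2\nu$, these terms combine to give
\begin{equation}\label{eq:exact}
 L_A(x)=\phi(2)+\norm\beta^2+4\norm{w_x+\tfrac12x_4w_+}^2
 +\gamma\norm{w_+}^2+6\gamma-12\nu .
\end{equation}

By~\eqref{eq:x}, $\nu=\frac16|1-z|^2+\frac12|y|^2$. Lemma~\ref{lem:closest}
gives
\[
 \gamma=b+|z|^2-|y|^2\geq b,\qquad
 12\nu-6\gamma=2-8b+12|y|^2-4|z|^2\leq4(1-2b).
\]
The coefficient of $f^2$ in $\beta$ is $X_3$. The components of
$w_x+\frac12x_4w_+$ and $w_+$ along $f$ are $X_4$ and $X_5$. It remains to
bound $\phi(2)$.

The matrix $W+2J=(b_{ij})$ is the Gram matrix of $v_j'=\sqrt2e+w_j$. We have
$b_{33}=2+r$ and $b_{31}b_{32}=(2+\mu\mu_1)(2+\mu\mu_2)=X_1$. Put
\[
 q=(x_1-x_3)b_{31}v_2'+(x_2-x_3)b_{32}v_1'.
\]
Lemma~\ref{lem:deletion} in order three, followed by completion of the square,
gives
\[
 \phi(2)=|y|^2\bigl(b_{33}|b_{12}|^2+2\Rea(b_{21}b_{13}b_{32})\bigr)+\norm q^2
 \geq\norm q^2-\frac{|y|^2|X_1|^2}{2+r}.
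\]
The vectors $v_3'$ and $\mu e-\sqrt2f$ are orthogonal, and each has squared
norm $2+r$. Their inner products with $q$ are $(1-z)X_1$ and $\sqrt2X_2$.
Therefore
\[
 \phi(2)\geq\frac{(|1-z|^2-|y|^2)|X_1|^2+2|X_2|^2}{2+r}.
\]
Finally, $|1-z|^2-|y|^2=1-b+|z|^2-|y|^2\geq\kappa$ by
Lemma~\ref{lem:closest}.
\end{proof}

\section{Positivity of the five-square form}\label{sec:scalar}

\subsection{Two linear relations}

The quantities~\eqref{eq:X} satisfy
\begin{align}
 \frac{(1-z)X_1+\mu X_2}{2+r}-\mu X_4-\frac\mu2X_5&=2(1-z),\label{eq:R1}\\
 \frac{(r+2z)X_1+\mu rX_2}{2+r}-rX_3-2\mu rX_4-2z\mu X_5
 &=r^2+2r+4z(1-r).\label{eq:R2}
\end{align}
Indeed, the fraction in~\eqref{eq:R1} equals
$Z=(1-z)(2+\frac12\mu s)+\mu u$, and the fraction in~\eqref{eq:R2} equals
$rZ+zX_1$. The terms in $s$, $u$ and $p$ then cancel in both lines.

\begin{proposition}[Scalar inequality]\label{prop:scalar}
For $r>0$ and $b\geq0$, we have $Q\geq4(1-2b)$.
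\end{proposition}

\begin{proof}
We may assume that $b<\frac12$, so that $\kappa=1-b$. Put $h=\Ima z$ and
$\eta=4h^2$. Subtracting $4ih$ times~\eqref{eq:R1} from~\eqref{eq:R2} gives
\[
 \frac{r+b-\eta-2ih(1-b)}{2+r}X_1+\frac{\mu(r-4ih)}{2+r}X_2-rX_3
 -2\mu(r-2ih)X_4-b\mu X_5=C,
\]
where
\[
 C=r^2+2r+2b(1-r)-2\eta-4ih(1+r-b).
\]
By Cauchy--Schwarz, $|C|^2\leq Q\Delta$, with
\[
 \Delta=\frac{(r+b-\eta)^2+\eta(1-b)^2}{(2+r)(1-b)}
 +\frac{r(r^2+4\eta)}{2(2+r)}+\frac{r^2}2+r(r^2+\eta)+br>0 .
\]
It is therefore enough to prove that $|C|^2\geq4(1-2b)\Delta$. The expansion
in Appendix~\ref{app:expansions} gives
\begin{equation}\label{eq:quadratic}
 \frac{2+r}4\bigl(|C|^2-4(1-2b)\Delta\bigr)\geq(1+r)\eta^2-K_1\eta+K_0,
\end{equation}
where
\begin{align*}
 K_1&=(1-2b)r^2+(1-4b-b^2)r-1+3b,\\
 K_0&=\tfrac14r^4(r+2)+b^2(r^3+r^2-r+1).
\end{align*}
Now
\[
 4(1+r)K_0=r^4(r+1)(r+2)+4b^2(r^4+2r^3+1).
\]
Hence $\Omega=2\sqrt{(1+r)K_0}$ is at least $r^3+r^2$ and at least $2b$.
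Taking a convex combination,
\[
 \Omega\geq(1-2b)(r^3+r^2)+4b^2 .
\]
On the other hand, $r-r^3\leq\frac12$ for $r\geq0$, so
\[
 K_1\leq(1-2b)(r^2+r-1)+b\leq(1-2b)(r^3+r^2)+2b-\tfrac12\leq\Omega .
\]
Since $\eta\geq0$, AM--GM gives $(1+r)\eta^2+K_0\geq\Omega\eta\geq K_1\eta$.
Thus the right side of~\eqref{eq:quadratic} is nonnegative.
\end{proof}

\subsection{Completion of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Lemma~\ref{lem:five} and Proposition~\ref{prop:scalar} prove $L_A(x)\geq0$ on
a dense set of pairs $(A,x)$. Continuity gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:three} and Theorem~\ref{thm:standard} cover all the
representations in Table~\ref{tab:cases}. For the second assertion, note that
$\Pi(A\oplus1)=\Pi(A)$ under the inclusion $\Sn_n\leq\Sn_{n+1}$. Truth in
order four therefore implies truth in lower orders, and the order-five
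counterexample \cite{shchesnovich2016} persists in all higher orders.
\end{proof}

\section{A wreath-product consequence}\label{sec:wreath}

The inequality~\eqref{eq:tensor} is available in every metric on $V$. This
allows it to be carried from one block to the next.

\begin{proof}[Proof of Theorem~\ref{thm:wreath}]
We use induction on $m$, the case $m=1$ being the hypothesis. Put
$d=m-1\geq1$. By convexity, the condition $2^d\leq1+dk$ also holds for smaller
$d$. Hence $H'=K\wr\Sn_d$ is dominated. Let $H=K\wr\Sn_m$ and
$H_0=H'\times K$. Assume that $A\succ0$ and $\norm\xi=1$. Single primes refer
to the first $d$ blocks and double primes to the last. Define $\Gamma$ as in
Lemma~\ref{lem:block}.

Let $\tau_j$ exchange blocks $j$ and $m$, and put
$R_j=U_{\tau_j}\otimes\rho(\tau_j)$. The identity and $\tau_1,\dots,\tau_d$
represent the cosets of $H_0$ in $H$. Thus, with
$\Psi=|H_0|^{1/2}P_{H_0}(\bv\otimes\xi)$,
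\[
 \Lambda:=|H|\,\norm{P_H(\bv\otimes\xi)}^2
 =\norm\Psi^2+\sum_{j=1}^d\ip{\Psi}{R_j\Psi}.
\]
Let $M\succ0$ act on $V$, and let $M_j$ be $M^{\otimes k}$ acting on the
positions of block $j$. Since $R_j$ interchanges $M_j$ and $M_m$, the operator
$T=M_j^{1/2}M_m^{-1/2}$ satisfies $TR_jT=R_j$. As $R_j$ is unitary,
\[
 |\ip{\Psi}{R_j\Psi}|\leq\norm{T\Psi}^2=\ip{\Psi}{M_jM_m^{-1}\Psi}.
\]

Put $\Psi'=|H'|^{1/2}P_{H'}(\bv'\otimes\xi)$, so that
$\Psi=|K|^{1/2}P_K(\bv''\otimes\Psi')$ up to the order of factors.
Apply~\eqref{eq:tensor} for $K$, first to $\bv''$ and $\Psi'$, and then to
$(M^{-1/2})^{\otimes k}\bv''$ and $M_j^{1/2}\Psi'$. With~\eqref{eq:metric},
this gives
\begin{equation}\label{eq:step}
 \Lambda\leq\per A''\Bigl(\norm{\Psi'}^2
 +\theta\sum_{j=1}^d\ip{\Psi'}{M_j\Psi'}\Bigr),\qquad
 \theta=\ip{\bt''}{(M^{-1})^{\otimes k}\bt''}.
\end{equation}

The operator $\Gamma$ has trace $k$. Its range is the $k$-dimensional space
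$V''$ spanned by the last block. Let $g_1,\dots,g_k$ be its positive
eigenvalues. Define $M$ on $V''$ by
\[
 M^k=(I+dk\,\Gamma)^{1/d}-I,
\]
and let $M=\epsilon I$ on the orthogonal complement. By AM--GM in an
eigenbasis, $(M^{-1})^{\otimes k}\preceq\frac1k(M^{-k})^{[k]}$. Therefore
\[
 \theta\leq\frac1k\sum_{i=1}^k\psi(g_i),\qquad
 \psi(g)=\frac g{(1+dkg)^{1/d}-1}
 =\frac1{dk}\sum_{l=0}^{d-1}(1+dkg)^{l/d}.
\]
The function $\psi$ is concave and the $g_i$ have mean one. Hence
$\theta\leq\psi(1)\leq1$, where the last step is the hypothesis
$2^d\leq1+dk$.

Replace $\theta$ by $1$ in~\eqref{eq:step} and let $\epsilon\downarrow0$. Put
$N=(I+M^k)^{1/k}=(I+dk\,\Gamma)^{1/(dk)}$. All the operators below are
diagonal in one product basis. H\"older's inequality and AM--GM give
\[
 I+\sum_{j=1}^dM_j\preceq\prod_{j=1}^d(I+M_j)\preceq N^{\otimes dk}
 \preceq I+\Gamma^{[dk]}.
\]
Apply~\eqref{eq:tensor} for $H'$ to $(N^{1/2})^{\otimes dk}\bv'$, and then use
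Lemma~\ref{lem:block}:
\[
 \Lambda\leq\per A''\,\ip{\Psi'}{N^{\otimes dk}\Psi'}
 \leq\per A''\per A'\,\ip{\bt'}{N^{\otimes dk}\bt'}\leq\per A.
\]
Thus $H$ is dominated. For $m=4$ the hypothesis is $k\geq3$, so the last
assertion follows from Theorem~\ref{thm:main}.
\end{proof}

For $m=2$ the hypothesis always holds, and for $m=3$ it is $k\geq2$. Together
with Theorem~\ref{thm:main} and Lemma~\ref{lem:closure}, this gives the
following.

\begin{corollary}[Dominance in higher orders]
Let $G$ be a direct product, acting on disjoint sets, of groups
$\Sn_{n_1}\wr\Sn_{n_2}\wr\cdots\wr\Sn_{n_r}$. Here $\Sn_{n_1}$ acts on the
smallest blocks, $2\leq n_i\leq4$, and $(n_1,n_2)\neq(2,4)$. Then
\eqref{eq:lieb} holds for every $H\leq G$, every character $\chi$ of $H$, and
every $A\succeq0$.
\end{corollary}

The excluded group $\Sn_2\wr\Sn_4$ falls just outside the hypothesis of
Theorem~\ref{thm:wreath}, and we make no claim about it.

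\appendix
\section{Exact expansion for the scalar inequality}\label{app:expansions}

We verify~\eqref{eq:quadratic}. Put
\[
 E=r^2+2r(1-b)+2b,\qquad R=r^4+3r^3+(1+b)r^2+2br.
\]
Since $(1+r-b)^2=E+1-4b+b^2$,
\begin{align*}
 |C|^2&=(E-2\eta)^2+4\eta(1+r-b)^2=E^2+4\eta(\eta+1-4b+b^2),\\
 (2+r)\Delta&=\frac{(r+b-\eta)^2}{1-b}+\eta(1-b+4r+r^2)+R.
\end{align*}
Use $1-2b\leq1-b$ on the first and last terms of $(2+r)\Delta$. The left side
of~\eqref{eq:quadratic} is then at least
\[
 \frac{2+r}4|C|^2-(r+b-\eta)^2-(1-2b)\eta(1-b+4r+r^2)-(1-b)R.
\]
The coefficient of $\eta^2$ here is $1+r$. The coefficient of $\eta$ is
\[
 (2+r)(1-4b+b^2)+2(r+b)-(1-2b)(1-b+4r+r^2)=-K_1.
\]
The constant term is the difference of
\begin{align*}
 \tfrac14(2+r)E^2&=\tfrac14r^5+(\tfrac32-b)r^4+(3-3b+b^2)r^3+2r^2
   +(4b-3b^2)r+2b^2,\\
 (r+b)^2+(1-b)R&=(1-b)r^4+3(1-b)r^3+(2-b^2)r^2+(4b-2b^2)r+b^2,
\end{align*}
and this difference is $K_0$.

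\end{document}
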